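\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\n}{\nabla}
\newcommand{\on}{\mathring\nabla}
\newcommand{\mR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\O}{\mathcal O}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of heat kernel estimates on ALE manifolds]{A short proof of the long-time heat kernel estimates on asymptotically locally Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
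\keywords{heat kernel, ALE manifolds, Schr\"odinger operators, zero resonances}

\begin{document}

\begin{abstract}
A theorem of Kr\"oncke and Petersen states that the heat flow of a non-negative Schr\"odinger operator on an ALE manifold has Euclidean $L^p-L^q$ decay on the complement of the $L^2$-kernel, provided that this kernel decays like $r^{-n}$.
We give a short proof, based on one compactness argument and Duhamel's formula.
In dimensions three and four, the statement requires the absence of zero resonances.
We show that this condition is necessary, and that it is automatic in higher dimensions and for squares of Dirac type operators.
Decay estimates for derivatives of every order then follow from interior regularity, with no need for a Dirac structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a non-negative Schr\"odinger operator $\Delta_V=\n^*\n+\mR$ on a vector bundle $V$ over a complete manifold $M^n$.
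For the flat Laplacian on $\R^n$, the heat flow satisfies
\begin{equation}\label{eq:main}
	\norm{e^{-t\Delta_V}u}_{L^q}\leq Ct^{-\gamma(p,q)}\norm{u}_{L^p},
	\qquad \gamma(p,q):=\frac n2\Big(\frac1p-\frac1q\Big),
\end{equation}
for $p\leq q$, and each derivative gains a factor $t^{-1/2}$.
In general, the elements of $\ker_{L^2}(\Delta_V)$ are fixed by the flow, which leads to two questions:
\begin{itemize}
	\item[(i)] Does \eqref{eq:main} hold for data orthogonal to $\ker_{L^2}(\Delta_V)$?
	\item[(ii)] How fast do the derivatives of such solutions decay?
\end{itemize}
Building on work of Devyver \cite{Dev14,Dev18}, Kr\"oncke and Petersen \cite{KP20} studied both questions on \emph{asymptotically locally Euclidean} (ALE) manifolds.
Their motivation was the stability of Ricci-flat ALE metrics under Ricci flow, for which Stolarski and Waldron \cite{SW26} have since found a simpler approach.
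The purpose of this paper is to simplify the proof of the linear estimates themselves.
No result of \cite{KP20} is used.

\subsection{Geometric setup}
The setting is that of \cite{KP20}.
Let $(M^n,g)$ be complete and connected, with $n\geq3$.
Let $V\to M$ be a vector bundle over $\mathbb K\in\{\R,\mathbb C\}$, with an inner product, a compatible connection $\n$ and a smooth symmetric endomorphism field $\mR$.
Outside a compact set, $M$ consists of finitely many ends $\R^n_{>1}/\Gamma$, where $\R^n_{>1}=\{|x|>1\}$ and $\Gamma\subset SO(n)$ is a finite group acting freely on the sphere.
Over each end, $V$ is identified with $(\R^n_{>1}\times\mathbb K^m)/\Gamma$, where $\Gamma$ acts on $\mathbb K^m$ by linear isometries.

Let $\mathring g$ and $\on$ be the flat metric and connection on the ends, and let $r\geq1$ be a smooth function on $M$ which equals $|x|$ near infinity.
We write $f\in\O_\infty(r^a)$ if $|\on^kf|=O(r^{a-k})$ for every $k\geq 0$.
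Throughout, we assume that
\begin{equation}\label{eq:ALE}
	g-\mathring g\in\O_\infty(r^{-\tau}),\qquad
	\n-\on\in\O_\infty(r^{-1-\tau}),\qquad
	\mR\in\O_\infty(r^{-2-\tau})
\end{equation}
for some $\tau>0$.
One then says that $M$ is \emph{ALE} and that $\Delta_V$ is \emph{asymptotic to a Euclidean Laplacian}.

The main examples are squares of Dirac type operators.
These are the formally self-adjoint operators $\D_V=A\circ\n+B$ for which $\D_V^2$ is a Schr\"odinger operator.
Such a $\D_V$ is \emph{asymptotic to a Euclidean Dirac operator} if, on each end,
\begin{equation}\label{eq:Dirac}
	A-A_0\in\O_\infty(r^{-\tau}),\qquad B\in\O_\infty(r^{-1-\tau}),
\end{equation}
where $\D_0:=A_0\circ\on$ has constant coefficients and $\D_0^2=\on^*\on$.
In this case, $\D_V^2$ is non-negative and asymptotic to a Euclidean Laplacian.

\subsection{Main results}
\subsubsection{Almost Euclidean heat kernel estimates}
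Let $\ker_{L^q}(\Delta_V)$ be the space of solutions $h\in L^q$ of $\Delta_Vh=0$.
If $\ker_{L^2}(\Delta_V)\subset\O_\infty(r^{-n})$, then this kernel lies in $L^q$ for all $q>1$, and
\[
	L^p_\perp:=\{u\in L^p\mid (u,h)_{L^2}=0\text{ for all }h\in\ker_{L^2}(\Delta_V)\}
\]
is a closed subspace of $L^p$ for $1<p<\infty$.

\begin{definition}
A \emph{resonance} of $\Delta_V$ is a section which lies in $\ker_{L^q}(\Delta_V)$ for some $q\in(1,\infty)$, but not in $L^2$.
\end{definition}

\begin{thm}[Heat kernel estimate]\label{thm:heat}
Let $(M,g)$ be ALE and let $\Delta_V$ be asymptotic to a Euclidean Laplacian.
Suppose that $\Delta_V\geq0$ on $C_c^\infty$ and that $\ker_{L^2}(\Delta_V)\subset\O_\infty(r^{-n})$.
\begin{itemize}
	\item[(i)] If $\Delta_V$ has no resonance, then \eqref{eq:main} holds for all $1<p\leq q<\infty$, $t>0$ and $u\in L^p_\perp$, with $C=C(p,q)$.
	\item[(ii)] There is no resonance if $n\geq5$, or if $\Delta_V=\D_V^2$ with $\D_V$ asymptotic to a Euclidean Dirac operator.
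	\item[(iii)] If $\Delta_V$ has a resonance, then the conclusion of \textup{(i)} is false.
\end{itemize}
\end{thm}

\begin{remark}
In \cite[Thm.\ 1.8]{KP20}, the conclusion of (i) is stated for all $n\geq3$, with no condition on resonances.
In that form it fails for $n=3,4$, as Example \ref{ex:resonance} shows.
By (iii), Theorem \ref{thm:heat} proves the statement of \cite{KP20} in every case in which it is true.
By (ii), the correction does not affect squares of Dirac type operators, to which it is applied there.
The effect of resonances on scalar heat flows is well known, see \cite{Sim81,DS91}, and the same dimensional threshold appears in \cite[Thm.\ 1.1]{CDS20}.
\end{remark}

The proof of (i) has three parts.
A compactness argument gives a Gagliardo--Nirenberg inequality for $\Delta_V$ on the complement of its kernel.
Together with the spectral theorem, this yields the $L^2-L^q$ estimate.
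The resulting decay makes the potential term in Duhamel's formula integrable in time, which gives the $L^p-L^p$ estimate.

\begin{remark}
The proof in \cite{KP20} follows \cite{Dev14,Dev18}.
It perturbs $\Delta_V$ by the projection onto its kernel and expands the resolvent in a Neumann series.
This series has to converge on each $L^p$, uniformly in the spectral parameter, which takes a spectral radius bound and mapping properties of the iterates.
The $L^p-L^p$ estimate then requires a further result, \cite[Prop.\ 2.6]{Dev18}.
None of these steps is needed here.

Our tools do have precedents.
The compact operator $(\n^*\n)^{-1}\mR$ is the usual one in zero energy perturbation theory \cite{JK79}, and its analogue is central in \cite{Dev14,KP20}.
An $L^2$-coercivity estimate on the complement of the kernel was proved for the Lichnerowicz Laplacian in \cite{DK21}.
The passage from Gagliardo--Nirenberg inequalities to semigroup decay is classical \cite{Cou92}, as is the use of Duhamel's formula for $L^p$-bounds, see e.g.\ \cite{Sim81,CZ07}.
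\end{remark}

\subsubsection{Derivative estimates}
The second result is a direct consequence of the first.

\begin{thm}[Derivative estimates]\label{thm:derivative}
In the setting of Theorem \ref{thm:heat}, suppose that $\Delta_V$ has no resonance.
Let $k\in\N$, $p\in(1,\infty)$ and $u\in L^p_\perp$.
If $p<\frac nk$, then
\[
	\norm{\n^ke^{-t\Delta_V}u}_{L^p}\leq C(k,p)\,t^{-\frac k2}\norm u_{L^p}\qquad\text{for all }t>0.
\]
If $p\geq\frac nk$, then for any $\epsilon,t_0>0$,
\[
	\norm{\n^ke^{-t\Delta_V}u}_{L^p}\leq C(k,p,\epsilon,t_0)\,t^{-\frac n{2p}+\epsilon}\norm u_{L^p}\qquad\text{for all }t\geq t_0.
\]
\end{thm}

\begin{remark}
These are the derivative estimates of degree $0$ in the terminology of \cite{KP20}.
They are proved there for $\Delta_V=\D_V^2$, using off-diagonal estimates for $\D_Ve^{-t\D_V^2}$ and Fredholm theory in weighted Sobolev spaces \cite[Thm.\ 1.13]{KP20}.
By Theorem \ref{thm:heat}(ii), that result is a special case of Theorem \ref{thm:derivative}.
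We do not discuss the estimates of higher degree, which need further hypotheses.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:elliptic} contains the Gagliardo--Nirenberg inequality.
In Section \ref{sec:long}, we deduce Theorem \ref{thm:heat}(i) and Theorem \ref{thm:derivative}.
Section \ref{sec:harmonic} treats resonances and proves parts (ii) and (iii) of Theorem \ref{thm:heat}.

\section{Elliptic estimates for Schr\"odinger operators}\label{sec:elliptic}

From now on, the hypotheses of Theorem \ref{thm:heat} are in force.
Constants may depend on the geometry and on the exponents, but not on $t$ or on the section being estimated.
We write $p'$ for the exponent dual to $p$.

\subsection{Standard estimates}
An ALE manifold satisfies the Sobolev inequality
\[
	\norm\varphi_{L^{2n/(n-2)}}\leq C\norm{d\varphi}_{L^2},\qquad\varphi\in C_c^\infty(M).
\]
Indeed, the Euclidean inequality and a partition of unity give this with an extra term $C\norm\varphi_{L^2(\Omega)}$, for a large smooth compact connected domain $\Omega$.
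Since $n\geq3$, integration along rays to infinity bounds the $L^2$-norm of $\varphi$ on an annulus in $\Omega$ by $C\norm{d\varphi}_{L^2}$.
The Poincar\'e inequality on $\Omega$ then removes the extra term.

We use two classical theorems, both recalled in \cite[Sec.\ 2.1]{Dev14}.
By the theorem of Nash and Varopoulos \cite[Sec.\ 2.4]{Dav89}, the Sobolev inequality implies \eqref{eq:main} for the scalar heat flow $e^{-t\Delta}$, for all $1\leq p\leq q\leq\infty$.
By Kato's inequality \cite{HSU77}, we have $|e^{-t(\n^*\n+W)}u|\leq e^{-t\Delta}|u|$ for every bounded symmetric endomorphism field $W\geq0$.
With
\[
	P_t:=e^{-t\n^*\n},\qquad\kappa:=\norm\mR_{L^\infty},
\]
it follows that $P_t$ is a contraction on each $L^p$ and that, for $1\leq p\leq q\leq\infty$,
\begin{equation}\label{eq:free}
	\norm{P_t}_{p\to q}\leq Ct^{-\gamma(p,q)},\qquad
	\norm{e^{-t\Delta_V}}_{p\to q}\leq Ce^{\kappa t}t^{-\gamma(p,q)}.
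\end{equation}
As $\mR$ is bounded, $\Delta_V$ and $\n^*\n$ are self-adjoint on the same domain in $L^2$.
Duhamel's formula
\begin{equation}\label{eq:Duhamel}
	e^{-t\Delta_V}u=P_tu-\int_0^tP_{t-s}\mR e^{-s\Delta_V}u\,ds
\end{equation}
holds on $L^2$, and by density on $L^p$ for $1<p<\infty$.
Since $\mR\in L^a$ for all $a>\frac n{2+\tau}$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
	\norm{\mR u}_{L^p}\leq C\norm u_{L^q}\qquad\text{if }0\leq\gamma(p,q)<1+\tfrac\tau2.
\end{equation}

Finally, fix a small $c>0$.
By \eqref{eq:ALE}, the balls $B(x,c\sigma)$ with $0<\sigma\leq r(x)$, rescaled to unit size, carry charts in which $\sigma^2\Delta_V$ is uniformly elliptic with uniformly smooth coefficients.
Interior elliptic and parabolic estimates therefore hold on these balls with scale-invariant constants.
In particular,
\begin{equation}\label{eq:interior}
	|h|+r|\n h|\leq Cr^{-\frac nq}\norm h_{L^q}\qquad\text{for }h\in\ker_{L^q}(\Delta_V),
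\end{equation}
and the same holds with $\n^*\n$ in place of $\Delta_V$.

\subsection{A Gagliardo--Nirenberg inequality}
Define the operators
\[
	T_tu:=\int_0^tP_s\mR u\,ds.
\]

\begin{lemma}\label{le:compact}
Let $\frac n{n-2}<q<\infty$.
As $t\to\infty$, the operators $T_t$ converge in norm to a compact operator $T$ on $L^q$, and $\ker(1+T)=\ker_{L^q}(\Delta_V)$.
\end{lemma}

\begin{proof}
The condition on $q$ says that $\gamma(1,q)>1$, so there is a $b\in(1,q)$ with $1<\gamma(b,q)<1+\frac\tau2$.
By \eqref{eq:free} and \eqref{eq:Holder},
\[
	\norm{P_s\mR}_{q\to q}\leq C\min\big(1,s^{-\gamma(b,q)}\big).
\]
This is integrable over $(0,\infty)$, which proves the convergence.

For $s>0$, the operator $\mR P_s$ is compact on $L^{q'}$, because $P_s$ maps bounded sets to sets which are locally bounded in $C^1$, and $\mR\to0$ at infinity.
Hence its adjoint $P_s\mR$ is compact on $L^q$.
If $u_j\to0$ weakly in $L^q$, dominated convergence now gives $\norm{Tu_j}_{L^q}\leq\int_0^\infty\norm{P_s\mR u_j}_{L^q}ds\to0$.
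Thus $T$ is compact.

For $u\in L^q$ and $\varphi\in C_c^\infty$, we have $(T_tu,\n^*\n\varphi)_{L^2}=(\mR u,\varphi-P_t\varphi)_{L^2}$, and $P_t\varphi\to0$ in $L^{q'}$ by \eqref{eq:free}.
Therefore $w:=(1+T)u$ satisfies $\n^*\n w=\Delta_Vu$ in the sense of distributions.
If $w=0$, then $\Delta_Vu=0$.
Conversely, if $\Delta_Vu=0$, then $|w|^2$ is subharmonic and tends to zero at infinity by \eqref{eq:interior}, so $w=0$.
\end{proof}

In particular, $\ker_{L^2}(\Delta_V)\subset\ker(1+T)$ is finite dimensional.
Its elements lie in $L^p\cap L^{p'}$, so the orthogonal projection $\Pi$ onto it is bounded on $L^p$ for all $1<p<\infty$.

\begin{prop}[Gagliardo--Nirenberg inequality]\label{prop:GN}
Suppose that $\Delta_V$ has no resonance.
Let $2\leq p\leq q<\infty$ with $q>\frac n{n-2}$ and $\gamma(p,q)<1$.
Then there are $C,t_1>0$ such that
\[
	\norm u_{L^q}\leq Ct^{-\gamma(p,q)}\big(\norm u_{L^p}+t\norm{\Delta_Vu}_{L^p}\big)
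\]
for all $t\geq t_1$ and all $u\in L^q_\perp$ in the $L^2$-domain of $\Delta_V$.
\end{prop}

\begin{proof}
The operator $1+T$ is bounded below on $L^q_\perp$.
Otherwise, there are unit vectors $u_j\in L^q_\perp$ with $u_j+Tu_j\to0$.
Since $T$ is compact, a subsequence converges to a unit vector in $L^q_\perp\cap\ker_{L^q}(\Delta_V)$.
As there is no resonance, this vector lies in $\ker_{L^2}(\Delta_V)$ and is orthogonal to itself, which is impossible.

Since $T_t\to T$ in norm, there are thus $C,t_1>0$ with $\norm u_{L^q}\leq C\norm{(1+T_t)u}_{L^q}$ for all $t\geq t_1$ and $u\in L^q_\perp$.
Inserting $\n^*\n=\Delta_V-\mR$ into the identity $u=P_tu+\int_0^tP_s\n^*\n u\,ds$, we find
\[
	(1+T_t)u=P_tu+\int_0^tP_s\Delta_Vu\,ds.
\]
The claim follows from \eqref{eq:free}, because $\int_0^ts^{-\gamma(p,q)}ds=Ct^{1-\gamma(p,q)}$.
\end{proof}

\section{Long-time estimates for heat flows}\label{sec:long}

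In this section, $\Delta_V$ has no resonance.

\subsection{Heat kernel estimates}
Set $S_t:=e^{-t\Delta_V}(1-\Pi)$.
These operators are symmetric, satisfy $S_{t+s}=S_tS_s$ and agree with $e^{-t\Delta_V}$ on $L^p_\perp$.
Let $E(p,q)$ denote the assertion that
\[
	\norm{S_t}_{p\to q}\leq Ct^{-\gamma(p,q)}\qquad\text{for all }t>0.
\]
We have to prove $E(p,q)$ for $1<p\leq q<\infty$.
By \eqref{eq:free}, this bound holds on every bounded time interval, so only large $t$ matter.

\begin{proof}[Proof of Theorem \ref{thm:heat}\textup{(i)}]
\emph{Step 1: $E(2,q)$ holds for $3<q<\infty$.}
Since $\Delta_V\geq0$, the spectral theorem gives $E(2,2)$ and $\norm{\Delta_Ve^{-t\Delta_V}}_{2\to2}\leq t^{-1}$.
Suppose that $E(2,p)$ holds.
Writing $\Delta_VS_t=S_{t/2}\circ\Delta_Ve^{-\frac t2\Delta_V}$, we get
\[
	\norm{S_tf}_{L^p}+t\norm{\Delta_VS_tf}_{L^p}\leq Ct^{-\gamma(2,p)}\norm f_{L^2}.
\]
Proposition \ref{prop:GN} applies to $u=S_tf$, which lies in $L^q_\perp$ by \eqref{eq:free}.
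It shows that
\[
	E(2,p)\ \Longrightarrow\ E(2,q)\qquad\text{if }q>\tfrac n{n-2}\text{ and }0\leq\gamma(p,q)<1.
\]
If $n\leq4$, then $\gamma(2,q)<1$ for all finite $q$, and one application with $p=2$ reaches any $q>3$.
If $n\geq5$, then $\frac n{n-2}<2$, and finitely many applications reach any $q\geq2$.

\smallskip
\emph{Step 2: $E(p,p')$ and $E(p,p)$ hold for $1<p<\frac65$.}
Step 1 gives $E(2,p')$, duality gives $E(p,2)$, and $S_t=S_{t/2}S_{t/2}$ then gives $E(p,p')$.
Since $\gamma(p,p')>\frac n3\geq1$, we can choose $q\in(p,p')$ with
\[
	1<\gamma(p,q)<1+\tfrac\tau2.
\]
Define $\theta\in(0,1)$ by $\frac1q=\frac{1-\theta}p+\frac\theta{p'}$, so that $\gamma(p,q)=\theta\gamma(p,p')$.
Let $\norm f_{L^p}=1$ and put
\[
	m(t):=\sup_{0<s\leq t}\norm{S_sf}_{L^p}.
\]
By \eqref{eq:free}, $m(t)$ is finite and $m(1)\leq C$.
For $s\leq t$, the estimate \eqref{eq:Holder}, H\"older's inequality and $E(p,p')$ yield
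\[
	\norm{\mR S_sf}_{L^p}
	\leq C\norm{S_sf}_{L^q}
	\leq C\norm{S_sf}_{L^p}^{1-\theta}\norm{S_sf}_{L^{p'}}^\theta
	\leq Cm(t)^{1-\theta}s^{-\gamma(p,q)}.
\]
We apply Duhamel's formula \eqref{eq:Duhamel} starting at time $1$.
Since $P_s$ is a contraction on $L^p$, we obtain for $t\geq1$ that
\[
	m(t)\leq m(1)+Cm(t)^{1-\theta}\int_1^\infty s^{-\gamma(p,q)}\,ds\leq C+Cm(t)^{1-\theta}.
\]
As $\theta>0$, this bounds $m(t)$ independently of $t$ and $f$, which is $E(p,p)$.

\smallskip
\emph{Step 3: Interpolation.}
Given $1<p\leq q<\infty$, choose $a\in(1,\frac65)$ with $a\leq p\leq q\leq a'$.
By Step 2 and duality, $E(a,a)$, $E(a,a')$ and $E(a',a')$ hold.
The point $(\frac1p,\frac1q)$ lies in the triangle with vertices $(\frac1a,\frac1a)$, $(\frac1a,\frac1{a'})$ and $(\frac1{a'},\frac1{a'})$, and $\gamma$ is linear in $(\frac1p,\frac1q)$.
The Riesz--Thorin theorem therefore gives $E(p,q)$.
\end{proof}

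\subsection{Derivative estimates}
We now combine the heat kernel estimate with interior regularity at the scale $\min(r,\sqrt t)$.

\begin{proof}[Proof of Theorem \ref{thm:derivative}]
Let $\norm u_{L^p}=1$, $v(t):=e^{-t\Delta_V}u$, $q\in[p,\infty)$ and $\gamma:=\gamma(p,q)$.
For $0<\sigma\leq\sqrt t$ and $r(x)\geq\sigma$, the interior parabolic estimate reads
\[
	|\n^kv(t,x)|^q\leq C\sigma^{-kq-n-2}\int_{t-\sigma^2/2}^t\int_{B(x,c\sigma)}|v|^q\,dV\,ds.
\]
We integrate in $x$, using that balls of radius $c\sigma$ have volume at most $C\sigma^n$.
By Theorem \ref{thm:heat}(i),
\begin{equation}\label{eq:outer}
	\norm{\n^kv(t)}_{L^q(\{r\geq\sigma\})}
	\leq C\sigma^{-k}\sup_{t/2\leq s\leq t}\norm{v(s)}_{L^q}
	\leq C\sigma^{-k}t^{-\gamma}.
\end{equation}
On $\{r\geq\sqrt t\}$, we use \eqref{eq:outer} with $q=p$ and $\sigma=\sqrt t$.
The rest of $M$ is covered by the sets $\{2^j\leq r<2^{j+1}\}$ with $1\leq2^j<\sqrt t$, which have volume at most $C2^{jn}$.
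On these, we use H\"older's inequality and \eqref{eq:outer} with $\sigma=2^j$.
For any $q\in[p,\infty)$, this gives
\[
	\norm{\n^kv(t)}_{L^p}\leq Ct^{-\frac k2}+Ct^{-\gamma}\sum_{1\leq2^j<\sqrt t}2^{j(2\gamma-k)},
	\qquad 2\gamma=\frac np-\frac nq.
\]
If $p<\frac nk$, choose $q$ so large that $2\gamma>k$.
The sum is then at most $Ct^{\gamma-k/2}$, which proves the first estimate.
If $p\geq\frac nk$, then $2\gamma<k$.
The sum is bounded, so the right hand side is at most $Ct^{-\gamma}$ for $t\geq t_0$.
Choosing $q$ with $\frac n{2q}\leq\epsilon$ proves the second estimate.
\end{proof}

\section{Harmonic sections on ALE manifolds}\label{sec:harmonic}

\subsection{Absence of resonances}
The two bootstrap arguments below are of a standard kind, compare \cite[Prop.\ 11]{Dev14} and \cite[Sec.\ 4]{KP20}.

\begin{proof}[Proof of Theorem \ref{thm:heat}\textup{(ii)}]
Suppose that $\Delta_Vh=0$ and that $h$ lies in $L^q$ for some $q\in(1,\infty)$.
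Let $q_0\geq1$ be the infimum of all such $q$.
By \eqref{eq:interior}, $h$ is bounded, so $h\in L^q$ for every $q>q_0$.
It suffices to show that $q_0<2$.

We first claim that $q_0\leq\frac n{n-2}$.
If not, there is a $b\in(1,q_0)$ with $1<\gamma(b,q_0)<1+\frac\tau2$.
Applying \eqref{eq:Holder} and Lemma \ref{le:compact} with $q$ slightly larger than $q_0$, we get
\[
	\mR h\in L^b\cap L^\infty,\qquad h=-\int_0^\infty P_s\mR h\,ds.
\]
For $q$ slightly smaller than $q_0$, we still have $\gamma(b,q)>1$, so the integral converges in $L^q$ by \eqref{eq:free}.
This contradicts the definition of $q_0$ and proves the claim.
It settles the case $n\geq5$.

Now let $\Delta_V=\D_V^2$.
By the claim, $h\in L^{2n/(n-2)}$.
Let $\chi_j:=\chi(r/j)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$, and note that $\norm{d\chi_j}_{L^n}\leq C$.
Integrating by parts in $(\D_V^2h,\chi_j^2h)_{L^2}=0$ gives
\[
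	\norm{\chi_j\D_Vh}_{L^2}\leq C\norm{d\chi_j}_{L^n}\norm h_{L^{2n/(n-2)}(\{r\geq j\})}\longrightarrow0.
\]
Hence $\D_Vh=0$.

Suppose that $q_0\geq2$, so that $\frac n{q_0}<n-1$.
On any end, multiply $h$ by a cutoff function which is supported in that end and equals $1$ near infinity, and lift the product to a smooth map $v:\R^n\to\mathbb K^m$.
Near infinity, $\D_0v=(\D_0-\D_V)h$, which is $O(r^{-1-\tau-n/q})$ for every $q>q_0$, by \eqref{eq:ALE}, \eqref{eq:Dirac} and \eqref{eq:interior}.
Thus
\[
	|\D_0v|\leq C(1+|x|)^{-1-\alpha}\qquad\text{for some }\alpha\in\big(\tfrac n{q_0},n-1\big).
\]
Applying $\D_0$ to the Newtonian kernel gives a fundamental solution $F$ of $\D_0$ with $|F|\leq C|x|^{1-n}$.
Since $0<\alpha<n-1$, we have $F*\D_0v=O(|x|^{-\alpha})$.
The difference $v-F*\D_0v$ is annihilated by $\D_0$, so it is harmonic.
It tends to zero at infinity and therefore vanishes.
Hence $h=O(r^{-\alpha})$, so $q_0\leq\frac n\alpha<q_0$, a contradiction.
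\end{proof}

\subsection{Resonances obstruct decay}

\begin{proof}[Proof of Theorem \ref{thm:heat}\textup{(iii)}]
Let $h$ be a resonance.
Since $h$ is bounded, it lies in $L^q$ for some finite $q>\frac n{n-2}$.
Then $u:=h-\Pi h$ is a non-zero element of $L^q_\perp\cap\ker_{L^q}(\Delta_V)$, and $(1+T)u=0$ by Lemma \ref{le:compact}.
Applying $1-P_t$ and using $(1-P_t)T=T_t$, we find
\[
	u=P_tu-\int_0^tP_{t-s}\mR u\,ds.
\]
Subtracting \eqref{eq:Duhamel} and applying Gr\"onwall's inequality gives $e^{-t\Delta_V}u=u$ for all $t$.
So \eqref{eq:main} fails for the pair of exponents $(q,2q)$.
\end{proof}

\begin{example}\label{ex:resonance}
Let $n\in\{3,4\}$ and let $V$ be the trivial real line bundle over $\R^n$.
The Aubin--Talenti function $h:=(1+|x|^2)^{-\frac{n-2}2}$ is annihilated by
\[
	\Delta_V:=-\sum_{i=1}^n\partial_i^2-\frac{n(n-2)}{(1+|x|^2)^2},
\]
which satisfies \eqref{eq:ALE} with $\tau=2$.
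We have $h\in L^q$ exactly for $q>\frac n{n-2}$, so $h$ is a resonance.
Integration by parts gives
\[
	(\Delta_V\varphi,\varphi)_{L^2}=\int_{\R^n}h^2\,|d(\varphi/h)|^2\,dx\geq0,\qquad\varphi\in C_c^\infty.
\]
If $u\in\ker_{L^2}(\Delta_V)$ and $\varphi=\chi_ju$, with $\chi_j$ as above, then the left hand side equals $\int|d\chi_j|^2u^2\,dx$, which tends to zero.
So $u$ is a multiple of $h$, and hence $u=0$.
Thus $\Delta_V$ is non-negative with trivial $L^2$-kernel and satisfies all hypotheses of \cite[Thm.\ 1.8]{KP20}, although $e^{-t\Delta_V}h=h$ does not decay.
In the proof given there, the obstruction enters in \cite[Lem.\ 3.6]{KP20}: at spectral parameter zero, $h$ is a fixed vector of the operator whose powers are summed.
\end{example}

\end{document}
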